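\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Ar}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathbb{H}}
\newcommand{\Be}{\mathfrak{B}}
\newcommand{\Un}{\mathfrak{N}}
\newcommand{\Pert}{\mathfrak{P}}
\newcommand{\CSD}{\mathcal{L}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\GF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bord}{\Omega F}
\newcommand{\ep}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dt}{\partial_\theta}
\newcommand{\term}[1]{\textbf{#1}}

\begin{document}
\title[Geometric Cycles for Closed Symplectic Manifolds]{Geometric Cycles in the Floer Theory of a Closed Symplectic Manifold}
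\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Historical Overview}

Floer's homology groups \cite{Floer} are assembled from the critical points and gradient lines of the symplectic action on a loop space. Atiyah \cite{Ati} suggested that groups of this kind should be the homology of cycles filling half of the dimensions of the configuration space. Starting from unpublished ideas of Mrowka and Ozsv\'ath, Lipyanskiy \cite{Lthesis,Lvit,Lip} turned the suggestion into a definition. A cycle is a map from a Hilbert manifold into a polarized Hilbert manifold, along which the action behaves like the square of a Hilbert norm. Cycles of opposite type meet in a compact finite dimensional set. Under a perturbation hypothesis this gives a pairing of bordism groups \cite[Theorem 1]{Lip}.

In \cite{Lip} the theory is carried out for loops in $\C^n$. It is shown there that the gradient flow acts as the identity on the groups, and a periodic orbit is produced, but the groups are not computed. For a cotangent bundle they are computed in \cite{Lvit}. The axioms were revisited, and a homology theory was developed, by Suwara \cite{Suw}.

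To our knowledge there has been no such theory for a general closed symplectic manifold $M$, the setting of Floer's own work. The obstacle is the following. The norm that the action controls is the $L^2_{1/2}$ norm. Loops of this class need not be continuous, and the usual charts on the loop space of $M$ are not available. The $L^2_r$ loops with $r>1/2$ do form a Hilbert manifold, but there the action is continuous under weak convergence. The axioms of \cite{Lip} then force every chain to be locally compact, and hence empty.

In this work we replace the weak topology by a different condition: the loops of a chain must be the ends of almost holomorphic collars. With this change we construct the groups and the pairing for every closed symplectic manifold, compute them, and prove that the pairing is nondegenerate. The range of actions in which this can be done is determined exactly.

\subsection{Statement of the Results}

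Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ with a compatible almost complex structure $J$. Let $\hbar\in(0,\infty]$ be the least area of a nonconstant $J$-holomorphic sphere. By Gromov compactness \cite{Gro} it is positive, and it is attained when finite. Let $\Gamma$ be the image of $(\omega,c_1):\pi_2(M)\to\Ar\times\Z$. Let $\Be$ be the usual $\Gamma$-cover of the space of contractible loops, with deck transformations $q^A$ and action $\CSD$. We write $\Un_*$ for smooth unoriented bordism.

For an interval $I=(a,b)$ with $-\infty\le a<b\le\infty$, section \ref{Loop} defines bordism groups $\Bord^+_*(I)$ and $\Bord^-_*(I)$ of positive and negative cycles with action in $I$. To describe them, consider formal sums
$$\sum_{A\in\Gamma,\ \omega(A)\in I}N_A\,q^A,\qquad N_A\in\Un_*(M).$$
Let $\Un^+_k(I)$ consist of the sums with $\dim N_A=k+2c_1(A)$ that have finitely many terms with $\omega(A)\le b'$ for each $b'<b$. Let $\Un^-_l(I)$ consist of the sums with $\dim N_A=l+2n-2c_1(A)$ that have finitely many terms with $\omega(A)\ge a'$ for each $a'>a$. Given $N\to M$, take all holomorphic discs centered on $N$, with no boundary condition. Their boundary loops, run in one direction or the other and translated by $q^A$, form semi-infinite families $\Phi^\pm(Nq^A)$.

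\begin{theorem}\label{main}
Suppose that $I$ has length at most $\hbar$.
\begin{enumerate}
\item Positive and negative cycles have compact fibre products, and intersection defines a pairing
$$\Bord^+_k(I)\times\Bord^-_l(I)\to\Un_{k+l}(\Be).$$
\item The maps $\Phi^\pm:\Un^\pm_k(I)\to\Bord^\pm_k(I)$ are isomorphisms for all $k$.
\item The pairing is the intersection pairing of $M$:
$$\Phi^+\Big(\sum N_Aq^A\Big)\cdot\Phi^-\Big(\sum N'_Aq^A\Big)=\sum_A q^A[N_A\cap N'_A].$$
It is nondegenerate, even after $\Be$ is mapped to a point.
\end{enumerate}
The bound on the length is optimal. If $\hbar<\infty$ and $I\supset[0,\hbar]$, then for some $A$ with $\omega(A)=\hbar$ the fibre product of $\Phi^+(M)$ and $\Phi^-(Mq^A)$ is not compact.
\end{theorem}

When $\hbar=\infty$ we may take $I=\Ar$, and part 2 is the semi-infinite form of Floer's isomorphism between his groups and the homology of $M$. This case includes all $M$ with $\omega|_{\pi_2(M)}=0$, all K\"ahler manifolds without rational curves, and $K3$ surfaces with generic $J$. If both $\omega$ and $c_1$ vanish on $\pi_2(M)$, the result reads $\Bord^+_k(\Ar)\cong\Un_k(M)$.

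When $\hbar<\infty$ we obtain the theory only in windows. The last assertion of the theorem shows that no choice of axioms can do better, as long as the spaces of discs are cycles and intersections are compact. It does not exclude a theory built on virtual intersections.

Our chains are not chains in the sense of \cite{Lip}, so we also treat the original theory.

\begin{theorem}\label{linear}
For every Floer space in the sense of \cite{Lip}, the pairing of \cite[Theorem 1]{Lip} is defined without the perturbation hypothesis and takes values in smooth bordism.

Suppose moreover that the space is $X\times\Hi^+\times\Hi^-$, with $X$ a closed manifold and $\Hi^\pm$ Hilbert spaces, and that the functional is $|x^+|^2-|x^-|^2$ plus a bounded, weakly sequentially continuous function. Then both groups are isomorphic to $\Un_*(X)$, and the pairing is the intersection pairing of $X$.
\end{theorem}

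This computes the groups for the Hamiltonians on $\C^n$ used in \cite{Lip}, provided they are nonresonant at infinity. It also applies to the standard torus, where both theories are defined, and gives the same answer as Theorem \ref{main}.

Finally, the classes detect periodic orbits. For a smooth $H:S^1\times M\to\Ar$ put $\CSD_H(\gamma)=\CSD(\gamma)-\int H(\theta,\gamma(\theta))\,d\theta$.

\begin{theorem}\label{crit}
Assume $\hbar=\infty$. For every $H$ and every nonzero $\alpha\in\Bord^+_k(\Ar)$, the number
$$c(\alpha,H)=\sup_{\sigma\in\alpha}\ \inf\ \CSD_H\circ\sigma$$
is finite and is a limit of critical values of $\CSD_H$. It is a critical value if $\omega(\Gamma)$ is discrete.
\end{theorem}

Periodic orbits are of course known to exist here, and the numbers $c(\alpha,H)$ are modelled on the spectral invariants of Schwarz \cite{Sch} and Oh \cite{Oh}. We do not compare the two. As in \cite{Lip}, the point is that $H$ may be degenerate and is never perturbed.

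\subsection{An Outline of the Contents}

Section \ref{MainC} defines the intersection class of two semi-infinite maps with compact fibre product. Section \ref{Loop} introduces the chains and proves the compactness results. In section \ref{Corr} we study cylinders and discs with free boundary and show that $\Phi^\pm$ is injective.

Surjectivity comes from a single cobordism. We attach to a cycle all holomorphic cylinders of length $t\in[0,\infty]$. At $t=0$ we recover the cycle. At $t=\infty$ the cylinder breaks into two discs, and we obtain a cycle in the image of $\Phi^+$. These two ends are treated in sections \ref{Triv} and \ref{Long}, and the transversality needed at the second is arranged in section \ref{Pert}. Section \ref{Appl} proves Theorem \ref{crit}, and the appendix proves Theorem \ref{linear}.

Several ideas are borrowed. The shrinking cylinder and lc-manifolds come from \cite{Lip}, although our equation is quasilinear and the proof is different. Holomorphic discs appear as semi-infinite cycles in Givental \cite{Giv}. Breaking a cylinder into two discs is the argument of Piunikhin, Salamon and Schwarz \cite{PSS}. Gluing through boundary values follows \cite{KM,RRS,She,Sim}. The inhomogeneous perturbations are Gromov's \cite{Gro}, and working below the bubbling threshold is an idea of Chekanov \cite{Che}.

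\section{Main Construction}\label{MainC}

\subsection{Semi-Infinite Maps}
All Hilbert manifolds are separable. We recall the lc-manifolds of depth at most one from \cite{Lip}.

\begin{definition}
An \term{lc-manifold} is a second countable Hausdorff space $P$ with a closed subset $\partial P$ such that the two strata $\partial P$ and $P-\partial P$ are Hilbert manifolds. Each point of $\partial P$ is required to have a chart. This is an open embedding $U\times[0,\ep)\to P$, with $U$ open in $\partial P$, that is the identity on $U\times0$ and a diffeomorphism of $U\times(0,\ep)$ onto an open subset of $P-\partial P$.

A continuous map from $P$ to a Hilbert manifold is \term{lc-smooth} if it is smooth on the strata and each boundary point has a chart in which the derivative along $U$ is norm continuous on $U\times[0,\ep)$.
\end{definition}

A \term{polarization} of a Hilbert manifold $\Be$ is a family of local splittings $T\Be=T^+\oplus T^-$ whose projections $\Pi^\pm$ agree on overlaps up to compact operators, with relative index zero (see \cite{CJS,Lvit}). An operator $B$ with values in $T\Be$ is \term{positive of index $k$} if $\Pi^+B$ is Fredholm of index $k$ and $\Pi^-B$ is compact. Exchanging the signs defines \term{negative} operators. An lc-smooth map is positive of index $k$ if its differential is positive of index $k$ on $P-\partial P$ and of index $k-1$ on $\partial P$. We name the summands so that the action grows along $T^+$.

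\subsection{Intersections}
We use two facts from \cite[\S17]{CF}. A class $f:N\to X$ in $\Un_*(X)$ is determined by the numbers $\langle w_{i_1}\cdots w_{i_r}f^*x,[N]\rangle$ with $x\in H^*(X;\Z_2)$. Also, $\Un_*(X)$ is free over $\Un_*$ on any homogeneous classes that lift a basis of $H_*(X;\Z_2)$.

\begin{lemma}\label{virtual}
Let $\sigma:P\to\Be$ be positive of index $k$ and let $\tau:Q\to\Be$ be negative of index $l$, with $\partial Q=\emptyset$. Suppose that $K=P\times_\Be Q$ is compact. If $\partial P=\emptyset$, there is a class $\sigma\cdot\tau\in\Un_{k+l}(\Be)$, additive under disjoint union, which equals $[K]$ when the maps are transverse. In general $(\partial\sigma)\cdot\tau=0$. The same holds with $P$ and $Q$ exchanged.
\end{lemma}
\begin{proof}
Locally $K$ is the zero set of $\sigma-\tau$. The differential of this map is a compact perturbation of $\Pi^+D\sigma\oplus(-\Pi^-D\tau)$, so it is Fredholm. Surjectivity along the strata is an open condition, also at $\partial P$, by lc-smoothness. Since $K$ is compact, finitely many vector fields $X_1,\dots,X_r$ on $\Be$ span the cokernel at all of its points.

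For small $v\in\Ar^r$, let $\sigma_v$ be $\sigma$ followed by the flows of the $X_j$ for times $v_j$. This is defined near $K$. By the implicit function theorem with a continuous parameter, the solutions $(p,p',v)$ of $\sigma_v(p)=\tau(p')$ near $K\times0$ form a finite dimensional lc-manifold $\mathcal Z$. Its fibre over $v=0$ is $K$. Replacing $\mathcal Z$ by a precompact neighborhood of $K$ makes it proper over a small ball about $0$.

Choose $v$ in this ball to be a regular value on both strata. If $\partial P=\emptyset$, the fibre $\mathcal Z_v$ is a smooth closed manifold, and we put $\sigma\cdot\tau=[\mathcal Z_v]$. A generic path of values shows that the class does not depend on $v$. Two families of vector fields are compared through their union. In the transverse case we take $r=0$.

In general $\mathcal Z_v$ is a compact topological manifold, and its smooth boundary represents $(\partial\sigma)\cdot\tau$. Stiefel--Whitney classes are defined for topological manifolds by Wu's formula, and they restrict to those of the boundary. Thus all the numbers of $\partial\mathcal Z_v\to\Be$ vanish, and the class is zero.
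\end{proof}

\section{Loop Space of $M$}\label{Loop}

\subsection{The Action and the Polarization}
Give $M$ the metric $\omega(\cdot,J\cdot)$ and embed it isometrically in a Euclidean space. Let $S^1=\Ar/2\pi\Z$, and write $\|\cdot\|_r$ for the $L^2_r(S^1)$ norm. Let $\Lambda$ be the Hilbert manifold of contractible $L^2_{3/2}$ loops. A point of the cover $\Be\to\Lambda$ is a loop with a capping disc, where two caps are identified if $\omega$ and $c_1$ vanish on their difference. The action $\CSD$ is the $\omega$-area of the cap, so $\CSD(q^A\gamma)=\CSD(\gamma)+\omega(A)$. Constant caps embed $M$ in $\Be$.

A complex trivialization of $\gamma^*TM$ compatible with the cap identifies $T_\gamma\Be$ with $L^2_{3/2}(S^1,\C^n)$. Let $T^+$ be spanned by the modes $e^{i\nu\theta}$ with $\nu>0$, and $T^-$ by the rest. Two such trivializations differ by a null-homotopic loop of matrices. Its commutator with $\Pi^+$ is compact, because it has finite rank for trigonometric polynomials and $L^2_{3/2}$ is a Banach algebra. This defines a polarization.

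For a map $u(s,\theta)$ from a cylinder to $M$, put
$$\db u=\partial_su+J\dt u,\qquad E(u)=\frac12\int|du|^2 .$$
For any lift of the path $s\mapsto u(s)$ to $\Be$ we have
\begin{equation}\label{energy}
E(u|_{[s_0,s_1]})=\CSD(u(s_1))-\CSD(u(s_0))+\frac12\int|\db u|^2 .
\end{equation}

On a cylinder $[s_0,s_1]\times S^1$ we use the spaces
$$\cV=L^2([s_0,s_1];L^2_1),\quad \cC=C^0([s_0,s_1];L^2_{3/2}),\quad \cW=\{u:\ u,du\in\cV\}.$$
By the trace theorem \cite[Chapter 1]{LM}, $\cW\subset\cC$, and restriction to the two ends is onto. We give $\cW$ the norm $\|u\|_\cC+\|du\|_\cV$. Two elements of $\cW$ that agree on a common end concatenate to an element of $\cW$. The inclusion of $\cW$ in $C^0([s_0,s_1];L^2_1)$ is compact, and
\begin{equation}\label{mult}
\|fg\|_\cV\le c\,\|f\|_\cV\sup_s\|g(s)\|_1
\end{equation}
with $c$ independent of the length. It follows that the $M$-valued maps in $\cW$ form a Hilbert manifold on which $\db$ is smooth with values in $\cV$. If $u\in\cW$, then $\dt u\in L^2_1\subset L^p$ for all $p<\infty$. Hence $du\in L^p$ as soon as $\db u\in L^p$.

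\subsection{Chains}
\begin{definition}
A map $u\in\cW$ with values in $M$ is \term{$C$-holomorphic} if, almost everywhere,
$$|\db u|\le C,\qquad|\dt\db u|\le C(1+|\dt u|).$$
A \term{$C$-collar} of a loop $\gamma$ is a $C$-holomorphic map on $[-1/C,0]\times S^1$ with $u(0)=\gamma$.
\end{definition}

Fix $I=(a,b)$ of length at most $\hbar$.

\begin{definition}
A \term{positive chain} is an lc-smooth map $\sigma:P\to\{\CSD<b\}\subset\Be$ with the following properties.

\medskip\noindent\textbf{Axiom 1.} There is a real number $a'>a$, and for every $b'<b$ there is a constant $C$, such that each loop $\sigma(p)$ of action at most $b'$ has a $C$-collar $u$ with $E(u)\le\CSD(\sigma(p))-a'$.

\medskip\noindent\textbf{Axiom 2.} If the loops $\sigma(p_j)$ converge in $\Lambda$ and $\sup_j\CSD(\sigma(p_j))<b$, then $p_j$ has a convergent subsequence.

\medskip\noindent\textbf{Axiom 3.} The map $\sigma$ is positive, of some index $k$.
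\end{definition}

Axiom 1 implies $\CSD\circ\sigma\ge a'$. \term{Negative chains} are defined by reflection. They map to $\{\CSD>a\}$, their collars lie on $[0,1/C]$ and satisfy $E\le b'-\CSD$ for a fixed $b'<b$, and their differentials are negative. Reversing the signs of $\omega$, $J$ and $s$ exchanges the two notions, up to a shift of the index by $2n$. We therefore give proofs for positive chains only.

\begin{definition}
A \term{cycle} is a chain without boundary. The $\Z_2$-vector space $\Bord^\pm_k(I)$ is generated by the positive, respectively negative, cycles of index $k$. The relations are that disjoint union is addition and that boundaries of chains vanish.
\end{definition}

\noindent\textbf{Remark.} For $I=\Ar$ the definition is unchanged if $\CSD$ is replaced by any $\CSD_H$, since the difference is bounded.

\subsection{Compactness}
Write $D_0=\partial_s+i\dt$. Fix an embedding $\iota$ of $(TM,J)$ in a trivial complex vector bundle. For $w\in\cW$ put $y=\iota(w)\dt w$. Differentiating $\iota\,\partial_sw+i\,\iota\,\dt w=\iota\,\db w$ with respect to $\theta$ gives
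\begin{equation}\label{yeq}
D_0y=\iota(w)\,\dt\db w+\kappa_w(dw,dw),
\end{equation}
where $\kappa_x$ is a quadratic form depending smoothly on $x\in M$. We will also use removal of singularities: a holomorphic map of finite energy from a punctured disc to $M$ extends smoothly \cite[Theorem 4.1.2]{MS}.

\begin{lemma}\label{compact}
Let $w_j$ be $C$-holomorphic maps on $[s_0,s_1]\times S^1$ with $\sup E(w_j)<\hbar$. A subsequence converges in $\cC$ on each compact subinterval of $(s_0,s_1)$. An endpoint may be included if the loops at that endpoint converge in $\Lambda$.
\end{lemma}
\begin{proof}
Suppose the loops at an endpoint converge. Apply a bounded extension operator $L^2_{3/2}(S^1)\to L^2_2$ and project to $M$. This continues the $w_j$ over a short extra cylinder by maps that converge in $L^2_2$. We take the cylinder so short that the supremum of the energies stays below $\hbar$. It is therefore enough to prove interior convergence under the following weaker hypothesis: $\db w_j$ is bounded in $L^{16}$, and
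$$|\dt\db w_j-h_j|\le C(1+|\dt w_j|)$$
for a sequence $h_j$ that converges in $L^2$.

\emph{Step 1: $w_j$ is locally bounded in $L^{16}_1$.} There is $\delta>0$ such that, if $w$ maps a disc of radius $2$ to a set of diameter at most $\delta$, then the $L^{16}$ norm of $dw$ on the concentric unit disc is at most $c(1+\|\db w\|_{L^{16}})$. This is the Calder\'on--Zygmund inequality, applied to a cutoff of $w$ in a chart where $J$ is close to $i$.

Fix an interior disc $\Omega$, and let $d(z)$ be the distance to $\partial\Omega$. Let $r_j(z)\le d(z)$ be the largest radius for which the disc about $z$ has image of diameter at most $\delta$ under $w_j$. For each $j$ the infimum of $r_j/d$ is positive. If these infima are bounded away from zero, the estimate above proves the claim in $\Omega$.

Otherwise, pass to a subsequence along which they tend to zero. Choose $z_j$ where $r_j/d$ is at most twice its infimum, and rescale about $z_j$ by $r_j(z_j)$. Within distance $d(z_j)/2$ of $z_j$ we have $r_j\ge r_j(z_j)/4$. The $L^{16}$ norm of $\db w_j$ tends to zero under the rescaling. So the rescaled maps are locally bounded in $L^{16}_1$ on $\C$, and a subsequence converges locally uniformly to a holomorphic plane of energy less than $\hbar$. The image of the unit disc has diameter $\delta$. Removing the singularity gives a nonconstant sphere of area less than $\hbar$, which is impossible.

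\emph{Step 2.} Pass to a subsequence that converges locally in $C^{3/4}$. Let $\chi(s)$ be a cutoff function and regard $\chi y_j$ as a function on a torus. By \eqref{yeq}, $(D_0+\frac12)(\chi y_j)$ is the sum of a sequence convergent in $L^2$ and a sequence bounded in $L^8$. The operator $D_0+\frac12:L^p_1\to L^p$ is invertible on the torus for $1<p<\infty$. Hence $\chi y_j$ is the sum of a sequence convergent in $L^2_1$ and a sequence bounded in $L^8_1\subset C^{3/4}$. Both are precompact among continuous paths in $L^2_{1/2}(S^1)$. Functions of class $C^{3/4}$ are multipliers on $L^2_{1/2}(S^1)$, so $\dt w_j$ is locally precompact in the same sense.
\end{proof}

Let $G(s,\theta,x)\in T_xM$ be smooth and let $\rho\in[0,1]$ be a constant. On a bounded range of $s$, the solutions of
\begin{equation}\label{flow}
\db u=\rho\,G(s,\theta,u)
\end{equation}
are $C$-holomorphic, with $C$ depending only on $G$.

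\begin{lemma}\label{upgrade}
Let $u_j\in\cW$ solve \eqref{flow} on $[0,t_j]$ with constants $\rho_j\to\rho$, where $t_j\to t<\infty$. Suppose that the rescaled maps $u_j(t_js,\theta)$ converge in $\cC$. If $t>0$, they converge in $\cW$. If $t=0$, their limit is independent of $s$ and $\|du_j\|_{\cV[0,t_j]}\to0$.
\end{lemma}
\begin{proof}
Since $L^2_{1/2}(S^1)\subset L^4$, the equation shows that $du_j$ converges in $L^4(S^1)$, uniformly in the rescaled variable $s$. By \eqref{yeq}, $D_0y_j$ converges in $L^2(S^1)$ in the same sense. Integration by parts gives
$$\int|dy|^2=\int|D_0y|^2-\Big[\int_{S^1}\langle y,i\dt y\rangle\,d\theta\Big]_{s=0}^{s=t},$$
and the boundary terms are continuous in the $L^2_{1/2}$ norm.

If $t=0$, the bound on $\partial_su_j$ shows that the limit is independent of $s$. The two boundary terms then cancel in the limit, and $\|dy_j\|_{L^2}\to0$. If $t>0$, the identity first bounds $dy_j$ in $L^2$. After rescaling all the cylinders to length $t$, we apply it to the differences $y_j-y_{j'}$ and find that $y_j$ is Cauchy in $L^2_1$. In both cases the conclusion follows, since $d\dt u$ is a smooth function of $u$ times $dy$, plus a term quadratic in $du$.
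\end{proof}

Step 1 of Lemma \ref{compact} is local. So the two lemmas, with interior regularity, also give the following statement. Holomorphic discs whose energies have supremum less than $\hbar$, and whose boundary loops converge in $\Lambda$, have a subsequence converging in $L^2_2$.

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $\sigma$ be a positive chain with constant $a'$ and let $\tau$ be a negative chain with constant $b'$. Suppose $\sigma(p_j)=\tau(p_j')$. The actions of these loops lie in $[a',b']$. Their two collars concatenate to $C$-holomorphic cylinders of a fixed length and of energy at most $b'-a'<\hbar$. By Lemma \ref{compact}, a subsequence of the loops converges in $\Lambda$. By Axiom 2, so do subsequences of $p_j$ and $p_j'$. The fibre product is compact, and Lemma \ref{virtual} gives the pairing.
\end{proof}

\section{Correspondences}\label{Corr}

\subsection{The APS Boundary Value Problem}
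For $m\ge1$ let $\Pi_m$ be the projection to the modes $\nu\ge m$, so that $\Pi_1=\Pi^+$.

\begin{lemma}\label{aps}
On $[0,t]\times S^1$, the operator
$$\cW\to\cV\oplus L^2_{3/2},\qquad\xi\mapsto\big(D_0\xi,\ (1-\Pi_m)\xi(0)+\Pi_m\xi(t)\big)$$
is invertible. For fixed $m$ the inverse is bounded uniformly in $t\le1$. For $m=1$, on functions with mean zero on each circle, it is bounded uniformly in all $t$.
\end{lemma}
\begin{proof}
Given data $(f,\beta)$, we solve $\xi_\nu'-\nu\xi_\nu=f_\nu$ mode by mode. We integrate backwards from $t$ if $\nu\ge m$, and forwards from $0$ if $\nu<0$. In both cases the kernel is $e^{-|\nu||s-s'|}$, so
$$|\nu|^{1/2}\sup|\xi_\nu|+|\nu|\,\|\xi_\nu\|_{L^2}\le c\big(\|f_\nu\|_{L^2}+|\nu|^{1/2}|\beta_\nu|\big).$$
Multiply by $|\nu|$ and sum the squares. The equation then bounds $\partial_s\xi$. The modes $0\le\nu<m$ form an initial value problem for a fixed finite dimensional system.
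\end{proof}

We need unique continuation in the following form, a consequence of the Carleman similarity principle \cite[Theorem 2.3.5]{MS}. Let $p>2$, and let $w\in L^p_1$ solve $\partial_sw+J(z)\dt w+Z(z)w=0$ on a connected domain, where $J\in L^p_1$, $J^2=-1$ and $Z\in L^p$. If $w$ vanishes on an open set, then $w=0$.

Extending by zero, we see that a solution which vanishes on an end of a cylinder is zero. In a chart, the difference of two solutions of \eqref{flow} satisfies an equation of this type. Hence \emph{a solution of \eqref{flow} is determined by its restriction to one end.}

\begin{lemma}\label{lin}
Let $D=D_0+Z$ on $[0,t]\times S^1$, where $Z$ is a real matrix function lying in $\cV$ and in every $L^p$ with $p<\infty$. Let $B:\Hi\to L^2_{3/2}$ be positive of index $k$, and let $R:\Hi\to\cV$ have finite rank. Then
$$\Hi\oplus\cW\to\cV\oplus L^2_{3/2},\qquad(v,\xi)\mapsto(D\xi+Rv,\ \xi(0)-Bv)$$
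is onto. On its kernel, $(v,\xi)\mapsto\xi(t)$ is positive of index $k$.
\end{lemma}
\begin{proof}
By \eqref{mult}, $Z:\cW\to\cV$ is compact. Append $\Pi^+\xi(t)$ to the operator. Up to compact terms we obtain
$$(v,\xi)\mapsto\big(D_0\xi,\ \Pi^-\xi(0),\ \Pi^+\xi(t),\ \Pi^+\xi(0)-\Pi^+Bv\big).$$
This is triangular, and it is Fredholm of index $k$ by Lemma \ref{aps}. So the original operator has closed range. Once we know that it is onto, it follows that $\Pi^+\xi(t)$ is Fredholm of index $k$ on the kernel. Moreover, $\Pi^-\xi(t)$ is a bounded linear function of $D_0\xi=-Z\xi-Rv$ and of $\Pi^-\xi(0)=\Pi^-Bv$, both of which are compact.

It remains to show that $\xi\mapsto(D\xi,\xi(0))$ has dense range. Let $(\eta,\ell)$ annihilate the range, with $\eta\in L^2([0,t];L^2_{-1})$. Extend $\eta$ and $Z$ by zero to $s>t$. No condition is imposed on $\xi(t)$, so
$$(-\partial_s+i\dt)\eta=-Z^{\top}\eta\qquad\text{on }(0,\infty)\times S^1 .$$
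We improve the regularity of $\eta$ locally in $s$. The right side is in $L^1(L^2_{-1})$. The kernels in the proof of Lemma \ref{aps} are bounded, so $\eta\in L^\infty(L^2_{-1})$. The right side is then in $L^2(L^2_{-1})$, which gives $\eta\in L^2$. Since $Z$ lies in every $L^p$, ordinary elliptic regularity now gives $\eta\in L^p_1$ for every $p<\infty$. By unique continuation $\eta=0$, and then $\ell=0$.
\end{proof}

At a solution $u$ of \eqref{flow}, trivialize $TM$ smoothly, as a complex bundle, over a neighborhood of the graph of $u$. The linearized equation becomes $D_0+Z$, where $Z$ is an affine function of $du$ with coefficients smooth in $(s,\theta,u)$. Thus Lemma \ref{lin} applies. In particular, the holomorphic cylinders of length $t$ form a Hilbert manifold $\Mod_t$.

\subsection{Flowing a Cycle}
Let $\sigma:P\to\Be$ be a positive cycle of index $k$, with constant $a'$. Fix $T<\infty$, a term $G$ on $[0,T]\times S^1\times M$, and a smooth function $\rho:P\to[0,1]$. Put $e(p)=\pi T\rho(p)^2\max|G|^2$. We call these data \term{admissible} if
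$$e(p)\le\tfrac12\min\{a'-a,\ b-\CSD(\sigma(p))\}\qquad\text{for all }p.$$
This always holds if $G=0$ or $I=\Ar$.

For $0<t\le T$, let $\GF_tP$ be the set of pairs $(p,u)$ such that $u\in\cW[0,t]$ solves \eqref{flow} with constant $\rho(p)$, and
$$u(0)=\sigma(p),\qquad\CSD(u(t))<b.$$
Here $u$ is lifted to $\Be$ starting from $\sigma(p)$. Put $\GF_0P=P$. Let $\GF_t\sigma$ be the end map $(p,u)\mapsto u(t)$, with $\GF_0\sigma=\sigma$. By unique continuation, $(t,p,u)\mapsto(t,p,u(t))$ identifies the union $\GF_{[0,T]}P$ with a subset of $[0,T]\times P\times\Be$. We give it the subspace topology.

\begin{lemma}\label{flowlem}
For admissible data, the end map on $\GF_{[0,T]}P$ satisfies Axioms 1 and 2. The part $t>0$ is a smooth submanifold, with boundary $\GF_TP$, on which $t$ is a submersion. Each $\GF_t\sigma$ is a positive cycle of index $k$.
\end{lemma}
\begin{proof}
By \eqref{energy}, $\CSD(\sigma(p))\le\CSD(u(t))+e(p)$. By admissibility, a bound $\CSD(u(t))\le b'<b$ therefore gives a bound $\CSD(\sigma(p))\le b''<b$. So the loops $\sigma(p)$ have uniform collars. A collar followed by $u$ is $C'$-holomorphic, and by \eqref{energy} its energy is at most $\CSD(u(t))-a''$, where $a''=a'-\sup e>a$. A final piece of this cylinder is a collar for $u(t)$. This proves Axiom 1.

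Suppose in addition that the loops $u_j(t_j)$ converge in $\Lambda$. We may assume $t_j\to t$. Apply Lemma \ref{compact} to the concatenations, translated so that they end at $s=0$. Along a subsequence, the rescaled $u_j$ converge in $\cC$. In particular the loops $\sigma(p_j)$ converge, so we may assume $p_j\to p$. Lemma \ref{upgrade} shows that the limit belongs to $\GF_tP$. This proves Axiom 2. With unique continuation, it also shows that convergence in the subspace topology implies the convergence described in Lemma \ref{upgrade}.

For $t>0$, rescale the cylinder to length one. The equation is then smooth in $(t,p,u)$. By Lemma \ref{lin} it is cut out transversely for each fixed $t$, and the end map is positive of index $k$. The differential of $(p,u)\mapsto(p,u(t))$ has closed range, since $\Pi^+\xi(t)$ is Fredholm. It is injective by unique continuation. We have just seen that the map is a homeomorphism onto its image, so it is an embedding.
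\end{proof}

\subsection{Discs}
Let $\Disc^+$ and $\Disc^-$ be the spaces of holomorphic $L^2_2$ maps from $\{|z|\le1\}$ and $\{|z|\ge1\}\cup\infty$ to $M$. We call the value at $0$, respectively $\infty$, the center. In the coordinate $z=e^{s+i\theta}$, a disc is a path of loops. It caps its own boundary, which gives maps $\Disc^\pm\to\Be$ with $\CSD=\pm E$.

\begin{lemma}\label{disc}
The spaces $\Disc^\pm$ are Hilbert manifolds, and the center maps to $M$ are submersions. On the discs with a given center, the boundary map of $\Disc^+$ is positive of index $0$, and that of $\Disc^-$ is negative of index $-2n$. Cutting along a circle gives diffeomorphisms with transverse fibre products
$$\Disc^+\cong\Disc^+\times_\Lambda\Mod_S,\qquad\Disc^-\cong\Mod_S\times_\Lambda\Disc^-.$$
\end{lemma}
\begin{proof}
On the unit disc, the map sending $\xi\in L^2_2$ to the triple consisting of $\partial_{\bar z}\xi$, the value at the center and $\Pi^+\xi|_{S^1}$ is an isomorphism. Restrict a given element of $\Disc^+$ to a small concentric disc and rescale. Its linearized operator then differs from $\partial_{\bar z}$ by a small compact term of order zero. So on the small disc we can solve the linearized equation with any right side and any value at the center. The boundary values of the homogeneous solutions that vanish at the center form a positive operator of index $0$.

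Lemma \ref{lin} carries both statements across the remaining annulus. The resulting solutions are in $L^2_2$ across the cut, because they lie in $\cW$ and the equation controls $\partial_s\xi$. This proves the first two assertions. The cutting map is a smooth bijection with bijective differential, for the same reason. The case of $\Disc^-$ follows by reflection.
\end{proof}

By the Riemann--Roch formula, the deck transformation $q^A$ changes the index of a negative map by $2c_1(A)$ and that of a positive map by $-2c_1(A)$. Represent an element of $\Un^+_k(I)$ by smooth maps $N_A\to M$, using the empty manifold for zero coefficients. Define
$$\Phi^+\Big(\sum N_Aq^A\Big)=\Big(\bigsqcup_AN_A\times_Mq^A\Disc^+\Big)\cap\{\CSD<b\}.$$
This is a cycle of index $k$. For Axiom 1, take $a'$ to be the least $\omega(A)$ that occurs, and use the outer annulus of each disc as a collar. Axiom 2 holds because only finitely many $A$ occur below a level $b'<b$, and the discs there have energy at most $b'-a'<\hbar$. Axiom 3 is Lemma \ref{disc}.

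The same construction turns bordisms of the $N_A$ into chains. So $\Phi^+$ is a well defined homomorphism. We define $\Phi^-$ by reflection.

\begin{lemma}\label{inj}
The formula in part 3 of Theorem \ref{main} holds. Every nonzero element of $\Un^\pm_k(I)$ pairs nontrivially with some element of opposite sign, even after $\Be$ is mapped to a point. In particular, $\Phi^\pm$ is injective.
\end{lemma}
\begin{proof}
Take $N_A'$ transverse to $N_A$. A disc in $q^A\Disc^+$ and a disc in $q^{A'}\Disc^-$ with the same boundary in $\Be$ form a holomorphic sphere. Its area is $\omega(A')-\omega(A)<\hbar$. So the sphere is constant and $A=A'$. At a constant map, the tangent spaces of the two cycles are $TN_A$ plus the modes $\nu>0$, and $TN_A'$ plus the modes $\nu<0$. The intersection is therefore transverse and equals $\bigsqcup N_A\times_MN_A'$.

Choose a basis $e_j$ of $\Un_*(M)$ over $\Un_*$ that lifts a homogeneous basis of $H_*(M;\Z_2)$. Consider the matrix of the classes $[e_j\cap e_{j'}]\in\Un_*$. Its determinant is homogeneous. Modulo elements of positive degree, the matrix is that of the intersection form of $M$. By Poincar\'e duality the determinant is $1$. So if $N_A\ne0$, some $e_jq^A$ pairs nontrivially with the given sum.
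\end{proof}

This is also the place to see that the bound $\hbar$ is optimal. Suppose $\hbar<\infty$ and $I\supset[0,\hbar]$, and let $A$ be the class of a sphere $u$ of area $\hbar$. The fibre product of $\Phi^+(M)$ and $\Phi^-(Mq^A)$ is the space of parametrized holomorphic spheres in the class $A\in\Gamma$. It contains the maps $z\mapsto u(jz)$, and these have no uniformly convergent subsequence.

\section{The Trivial Cobordism}\label{Triv}

\begin{theorem}\label{shrink}
For admissible data, $\GF_{[0,T]}\sigma$ is a positive chain with boundary $\sigma\sqcup\GF_T\sigma$.
\end{theorem}

By Lemma \ref{flowlem}, all that is missing is a chart at each point $p_0\in P=\GF_0P$ in which the end map is lc-smooth.

\subsection{Adding the Collar}
Identify a neighborhood of $p_0$ with a ball about $0$ in a Hilbert space, and put $\gamma_0=\sigma(0)$. Choose coordinates on $M$ near $\gamma_0(\theta)$ that depend smoothly on $\theta$. Choose also a smooth complex trivialization $\Theta(\theta,x)$ of $TM$ in these coordinates. Equation \eqref{flow} becomes
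$$\mathcal E(p,u):=\Theta(u)\partial_su+i\Theta(u)\dt u-h(s,\theta,u,\rho(p))=0$$
with $h$ smooth. On $[0,t]$ with $t\le1$, the estimate \eqref{mult} gives
\begin{equation}\label{approx}
\big\|D\mathcal E_{(p,u)}(v,\xi)-D_0(\Theta(u)\xi)\big\|_\cV\le c\big(\|du\|_\cV+t^{1/2}\big)\big(|v|+\|\xi\|_\cC\big),
\end{equation}
and it bounds $D^2\mathcal E$. Both bounds are uniform in $t$, for $u$ in a bounded subset of $\cW$ with values in a compact part of the chart.

Put $\Theta_0=\Theta(\gamma_0)$ and $B=\Theta_0D\sigma_0$. Since $\Pi^+B$ is Fredholm, $\Pi_mB$ is onto for large $m$. Fix such an $m$. Choose a linear map $\lambda$ to a finite dimensional space such that $(\Pi_mB,\lambda)$ is invertible. Then
$$\chi(p)=\big(\Pi_m\Theta_0(\sigma(p)-\gamma_0),\ \lambda p\big)$$
is a chart on $P$ near $0$. We will extend it to small $t>0$ by means of the map
$$F_t(p,u)=\big(\mathcal E(p,u),\ \Theta_0(u(0)-\sigma(p)),\ \Pi_m\Theta_0(u(t)-\gamma_0),\ \lambda p\big).$$

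Fix $u_0\in\cW[0,1]$ with $u_0(0)=\gamma_0$, and restrict it to $[0,t]$. As $t\to0$ we have $\|du_0\|_\cV\to0$, and hence $F_t(0,u_0)\to0$. In terms of $\hat\xi=\Theta(u_0)\xi$, the estimate \eqref{approx} shows that $DF_t(0,u_0)$ differs by $o(1)$ in norm from
$$(v,\hat\xi)\mapsto\big(D_0\hat\xi,\ \hat\xi(0)-Bv,\ \Pi_m\hat\xi(t),\ \lambda v\big).$$
This operator has a uniformly bounded inverse. Indeed, by Lemma \ref{aps} the first and third components determine $\Pi_m\hat\xi$. The second and fourth then determine $\Pi_mBv$ and $\lambda v$, and hence $v$. Finally the second gives $(1-\Pi_m)\hat\xi(0)$, and Lemma \ref{aps} gives the rest of $\hat\xi$.

The inverse function theorem now provides $\delta,\ep>0$ with the following property. For all small $t$, the map $F_t$ is a diffeomorphism from the $\delta$-ball about $(0,u_0)$ onto a set containing the $\ep$-ball about $0$, and the derivative of its inverse is uniformly bounded. For $|z|<\ep$ define
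$$\Psi(t,z)=F_t^{-1}(0,0,z)\in\GF_tP,\qquad\Psi(0,z)=\chi^{-1}(z),$$
where $z$ stands for the last two components. On $t>0$, the map $\Psi$ inverts a smooth function with invertible differential. So it is a diffeomorphism onto an open set.

Consider a point $p=\chi^{-1}(z)$. Let $u_p$ be $u_0$ plus a bounded linear extension of $\sigma(p)-\gamma_0$ to $\cW[0,1]$. After decreasing $\ep$, the pair $(p,u_p)$ lies in the $\delta/2$-ball. As $t\to0$ we have $F_t(p,u_p)\to(0,0,z)$. The Lipschitz bound on $F_t^{-1}$ therefore shows that $\Psi$ is continuous at $(0,z)$.

Conversely, let $(t_j,p_j,u_j)\to(0,p)$ in $\GF_{[0,T]}P$ with $t_j>0$. By Lemma \ref{flowlem} and its proof, $u_j$ tends uniformly to $\sigma(p)$ in $L^2_{3/2}$, and $\|du_j\|_\cV\to0$. Hence $\|u_j-u_p\|_{\cW[0,t_j]}\to0$. The sequence is eventually in the $\delta$-ball, and so in the image of $\Psi$, with coordinates tending to $(0,z)$. Thus $\Psi$ is an open embedding, and it is a chart.

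\subsection{Concluding the Proof}
We must show that the $z$-derivative of the end map is norm continuous at $t=0$. Let $(t_j,z_j)\to(0,z)$ with $t_j>0$. Write $\Psi(t_j,z_j)=(p_j,u_j)$ and $p=\chi^{-1}(z)$. Let $\dot z_j$ be any unit vectors, and let $(v_j,\xi_j)$ be the corresponding tangent vectors to $\GF_{t_j}P$. These are bounded.

It suffices to find, along a subsequence, vectors $v_j'\in T_pP$ such that
\begin{equation}\label{goal}
\xi_j(t_j)-D\sigma_pv_j'\to0,\qquad\lambda(v_j-v_j')\to0.
\end{equation}
For then $\dot z_j-D\chi_pv_j'\to0$, and so $\xi_j(t_j)-D\sigma_pD\chi_p^{-1}\dot z_j\to0$. As the $\dot z_j$ are arbitrary, this is convergence in norm.

We may assume that $v_j$ converges weakly to some $v$. Put $\hat\xi_j=\Theta(u_j)\xi_j$ and $\hat B=\Theta(\sigma(p))D\sigma_p$. By \eqref{approx}, $\|D_0\hat\xi_j\|_\cV\to0$. Also $\hat\xi_j(0)-\hat Bv_j\to0$. Set
$$y_j=\hat\xi_j(t_j)-\hat Bv.$$
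Since $\partial_s\hat\xi_j$ is bounded in $L^2$ and $t_j\to0$, each Fourier coefficient of $y_j$ tends to zero. So $y_j\to0$ weakly.

The operator $\Pi^-\hat B$ is compact, so $\Pi^-\hat\xi_j(0)\to\Pi^-\hat Bv$ strongly. By Lemma \ref{aps}, $\Pi^-\hat\xi_j(t_j)$ is obtained from $\Pi^-\hat\xi_j(0)$, up to $o(1)$, by multiplying the mode $\nu$ by $e^{-|\nu|t_j}$. Hence $\Pi^-y_j\to0$ strongly.

Let $L$ be a parametrix of $\Pi^+\hat B$, and put $v_j'=v+L\Pi^+y_j$. Then $v_j'\to v$ weakly, which gives the second half of \eqref{goal}. Moreover
$$\hat Bv_j'-\hat\xi_j(t_j)=(\Pi^+\hat BL-1)\Pi^+y_j+\Pi^-\hat BL\Pi^+y_j-\Pi^-y_j.$$
The first two terms are compact operators applied to a weakly null sequence, and the third tends to zero. Since $\Theta(u_j(t_j))\to\Theta(\sigma(p))$ in $L^2_{3/2}$, the first half of \eqref{goal} follows. This proves Theorem \ref{shrink}.\qed

\section{Perturbations}\label{Pert}

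The flow itself supplies perturbations that preserve the axioms.

\begin{lemma}\label{pert}
Given countably many smooth negative maps $\tau:Q\to\Be$ without boundary, every positive cycle is bordant to one that is transverse to all of them.
\end{lemma}
\begin{proof}
Take a separable Hilbert space of smooth maps $f$ from $[0,1]\times S^1$ to the ambient Euclidean space, embedded continuously in $C^\infty$ and dense in $\cV$. Let $\Pert$ be its open subset $\max|f|<1$. Let $G_f(s,\theta,x)$ be the orthogonal projection of $f(s,\theta)$ to $T_xM$. Take $T=1$. Choose $\rho$ to be a positive smooth function of $\CSD\circ\sigma$, so small that the data are admissible for all $f\in\Pert$.

Consider the equations
$$\db u=\rho(p)G_f(u),\qquad u(0)=\sigma(p),\qquad u(1)=\tau(p').$$
For fixed $f$ their linearization is Fredholm, by Lemma \ref{lin}. When $f$ is allowed to vary, it has dense range. Indeed, the two end values of a variation of $u$ are arbitrary, and since $\rho>0$, the variations of $f$ are dense in the first component. So the full linearization is onto, and the solution space projects to $\Pert$ by a smooth Fredholm map.

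By the Sard--Smale theorem \cite{Smale}, the regular values of a smooth Fredholm map between separable Hilbert manifolds are residual. Choose $f$ regular for every $\tau$. Then $\GF_1\sigma$ is transverse to every $\tau$, and it is bordant to $\sigma$ by Theorem \ref{shrink}.
\end{proof}

\section{The Infinite Cylinder}\label{Long}

Let $\sigma$ be a positive cycle of index $k$. By Lemma \ref{pert} we may assume that it is transverse to every $q^A\Disc^-$. From now on $G=0$. For $\omega(A)<b$ put
$$N_A=P\times_\Be q^A\Disc^-.$$
This is a manifold of dimension $k+2c_1(A)$, and the center of the disc maps it to $M$.

At a point $(p,v)$ of $N_A$ we have $\CSD(\sigma(p))=\omega(A)-E(v)$. Hence $\omega(A)\ge a'$, and a collar followed by $v$ has energy at most $\omega(A)-a'$. Consider a sequence in the union of the $N_A$ with $\omega(A)\le b'<b$. By Lemma \ref{compact}, a subsequence of the loops converges in $\Lambda$. Then $p$ and $v$ converge along a further subsequence, and so $A$ is eventually constant. The union is therefore compact, and $\sum N_Aq^A$ belongs to $\Un^+_k(I)$.

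Let $\GF_\infty P$ be the cycle $\Phi^+(\sum N_Aq^A)$. Its points are triples $(p,v_-,v_+)$, where $v_\pm\in\Disc^\pm$ have the same center. Such a triple is determined by $p$ and the boundary of $v_+$. So we may regard $\GF_{[0,\infty]}P$ as a subspace of $[0,\infty]\times P\times\Be$. We will show that it is a chain.

\subsection{The Neck}
Take a chart about a point $x\in M$, with $x=0$ and $J(0)=i$. Holomorphic maps are the solutions of
$$D_0u=\cQ(u),\qquad\cQ(u)=\mu(u)\dt u,\qquad\mu=i-J.$$
Write $u^0$ for the mean over the circle. On $[0,T]\times S^1$ we use the norms
$$\|u\|_X=\|u\|_\cC+\|\dt u\|_\cV,\qquad\|f\|_Y=\|f\|_\cV+\int_0^T|f^0|\,ds.$$
The mean of $\cQ(u)$ equals the mean of $(\mu(u)-\mu(u^0))\dt u$. The latter is bilinear in $u-u^0$ and $\dt u$, with coefficients smooth in $(u,u^0)$. Together with \eqref{mult}, this gives for small $\|u\|_\cC$
\begin{equation}\label{quad}
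\|\cQ(u)\|_\cV\le c\|u\|_\cC\|\dt u\|_\cV,\qquad\int_0^T|\cQ(u)^0|\,ds\le c\|\dt u\|_\cV^2 .
\end{equation}
The same expressions show that $\cQ:X\to Y$ is smooth near $0$, with $\cQ(0)=0$, $D\cQ(0)=0$ and bounded second derivative. All these bounds are independent of $T$.

Split $\beta\in L^2_{3/2}$ as $\beta^{<}+\beta^0+\beta^{>}$ according to the sign of the mode. Define the \term{parameter} of a map $u$ on $[0,T]\times S^1$ to be
$$u(0)^{<}+u^0(T/2)+u(T)^{>}.$$
By the inverse function theorem, as in Lemma \ref{disc}, the pairs of discs near the constant $x$ with a common center are smoothly parametrized by small $\beta$. The pair $v_\pm(\beta)$ has center $\beta^0$, and its boundary loops satisfy $v_-(0)^<=\beta^<$ and $v_+(0)^>=\beta^>$. Let $R_\infty(\beta)$ be this pair of boundary loops.

\begin{lemma}\label{neck}
There are $\delta,\ep>0$ with the following properties. For $T\ge1$ and $\|\beta\|_{3/2}<\ep$, there is exactly one holomorphic $u$ with parameter $\beta$ and $\|u\|_X<\delta$. Its pair of end values $R_T(\beta)$ is smooth in $(T,\beta)$. As $T\to\infty$, we have $R_T\to R_\infty$ in $C^1$, uniformly in $\beta$. Finally, $\|v_\pm(\beta)\|_X<\delta/4$ on the half-cylinders.
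\end{lemma}
\begin{proof}
By Lemma \ref{aps} for the nonzero modes, and by integration for the mean, the linear problem $D_0u=f$ with parameter $\beta$ has a unique solution. It satisfies $\|u\|_X\le c(\|f\|_Y+\|\beta\|_{3/2})$, uniformly in $T$. The contraction principle gives existence and uniqueness for the nonlinear problem. It also bounds the first two derivatives of $R_T$ in $\beta$, uniformly in $T$. Smoothness in $T$ follows by rescaling the cylinder.

The discs $v_\pm$ have $L^2_2$ norm at most $c\|\beta\|_{3/2}$. Interior estimates at the center give
$$\|v_\pm(s)-\beta^0\|_2\le c\|\beta\|_{3/2}\,e^{-|s|}\qquad(|s|\ge1).$$
Hence $\|v_\pm\|_X\le c\|\beta\|_{3/2}$. Put $w(s)=v_-(s)+v_+(s-T)-\beta^0$. Suppressing the shift in $v_+$, we have
$$D_0w-\cQ(w)=(\mu(v_-)-\mu(w))\dt v_-+(\mu(v_+)-\mu(w))\dt v_+.$$
At time $s$, the $L^2_1$ norm of this is at most
$$c\,e^{s-T}\|\dt v_-(s)\|_1+c\,e^{-s}\|\dt v_+(s-T)\|_1 .$$
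So its $Y$ norm is $O(Te^{-T})$. The parameter of $w$ is $\beta+O(e^{-T/2})$, and its end values are $R_\infty(\beta)+O(e^{-T})$. The contraction estimate now gives $R_T-R_\infty=O(e^{-T/2})$, uniformly in $\beta$.

Since the second derivatives are uniformly bounded, Taylor's formula turns uniform convergence into $C^1$ convergence on a smaller ball. We decrease $\ep$ accordingly.
\end{proof}

\begin{lemma}\label{break}
Let $(p_j,u_j)\in\GF_{T_j}P$ with $T_j\to\infty$. Suppose that the loops $u_j(T_j)$ converge in $\Lambda$ and have action at most $b'<b$. Then a subsequence converges to a point $(p,v_-,v_+)$ of $\GF_\infty P$. More precisely, $u_j\to v_-$ and $u_j(\cdot+T_j)\to v_+$ in $\cW$ on compact intervals. In a chart containing the common center $x$,
$$\lim_{S\to\infty}\limsup_j\|u_j-x\|_{X[S,T_j-S]}=0.$$
\end{lemma}
\begin{proof}
A collar followed by $u_j$ has energy at most $b'-a'<\hbar$. Lemmas \ref{compact} and \ref{upgrade} and Axiom 2 give the limits $p$ and $v_\pm$. The maps $v_\pm$ have finite energy, so they are discs.

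If $s_j\to\infty$ and $T_j-s_j\to\infty$, a subsequence of $u_j(\cdot+s_j)$ converges to a holomorphic map on $\Ar\times S^1$ of energy less than $\hbar$. Such a map is constant. Hence, given $\eta>0$, for all large $S$ and then all large $j$ we have
$$\|\dt u_j(s)\|_{1/2}\le\eta\qquad\text{for }s\in[S,T_j-S].$$
Work in the chart at the center $x$ of $v_-$. We may assume that $\|u_j(S)\|_{3/2}\le\eta$.

Let $[S,S']\subset[S,T_j-S]$ be an interval on which $\|u_j\|_\cC\le\eta^{1/2}$. Apply Lemma \ref{aps} to the nonzero modes and use \eqref{quad}. On this interval we get
$$\|\dt u_j\|_\cV\le c\eta+c\eta^{1/2}\|\dt u_j\|_\cV .$$
For small $\eta$ this gives $\|\dt u_j\|_\cV\le c\eta$. By \eqref{quad}, the mean $u_j^0$ then moves by at most $c\eta^2$. So $\|u_j\|_X\le c\eta$ on $[S,S']$, which improves on the assumed bound. By continuity we may take $S'=T_j-S$.

This proves the estimate on the neck, and it shows that $v_+$ also has center $x$. Since the neck stays near a constant loop, the lifts of $u_j(T_j)$ to $\Be$ converge to the boundary of $q^Av_+$, where $A$ is determined by $(p,v_-)\in N_A$.
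\end{proof}

\subsection{Concluding the Proof}

\begin{theorem}\label{long}
The end map on $\GF_{[0,\infty]}P$ is a positive chain with boundary $\sigma\sqcup\Phi^+(\sum N_Aq^A)$.
\end{theorem}
\begin{proof}
Axiom 1 holds with the constant $a'$ of $\sigma$. For $t\le1$ this is Lemma \ref{flowlem}, and for $t\ge1$ we use the last unit of the cylinder or of $v_+$. Axiom 2 follows from Lemmas \ref{flowlem} and \ref{break}, and from the fact that $\GF_\infty P$ is a cycle. Axiom 3 holds on each stratum. Charts at $t=0$ were constructed in section \ref{Triv}. It remains to construct a chart at a point $(p,v_-,v_+)$ with $t=\infty$.

Apply Lemma \ref{neck} at the common center. Choose $S$ so large that the parts of $v_\pm$ with $|s|\ge S$ are, after translation, a pair $v_\pm(\beta_0)$ with $\|\beta_0\|_{3/2}<\ep$. The remaining parts give points of $\GF_SP$ and $\Mod_S$. Near these data, consider the equation
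\begin{equation}\label{match}
\big(u(S),\,u'(0)\big)=R_{T-2S}(\beta),\qquad(p,u)\in\GF_SP,\quad u'\in\Mod_S .
\end{equation}
It is smooth for $T<\infty$. By Lemma \ref{neck}, it is continuous at $T=\infty$ together with its derivative in the other variables.

At $T=\infty$ the equation is cut out transversely. The first component involves only $(p,u)$, $\beta^<$ and $\beta^0$, and it describes
$$\GF_SP\times_\Lambda\Disc^-=P\times_\Lambda(\Mod_S\times_\Lambda\Disc^-)=P\times_\Lambda\Disc^-.$$
This is transverse by our assumption on $\sigma$ and Lemma \ref{disc}. The second component is a submersion in the remaining variables $(\beta^>,u')$, by Lemma \ref{lin}. By Lemma \ref{disc}, the solution set is an open subset $U$ of $\GF_\infty P$.

We now apply the implicit function theorem with the parameter $1/T$. After $U$ is shrunk, the nearby solutions of \eqref{match} form a product $U\times[0,\ep')$. The variables $(p,u,\beta,u')$ and their derivatives along $U$ are continuous on this product, and they are smooth for $T<\infty$.

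Concatenation maps the product injectively and continuously into $\GF_{[0,\infty]}P$. For fixed finite $T$ it is a diffeomorphism onto an open subset of $\GF_TP$, whose inverse cuts the cylinder at $S$ and $T-S$. It is smooth as a map to $(0,\infty)\times P\times\Be$, and it preserves $T$. By Lemma \ref{flowlem} it is therefore a diffeomorphism from $U\times(0,\ep')$ onto an open set.

Finally, let a sequence in $\GF_{[0,\infty]}P$ converge to a point of $U$. If $T_j=\infty$, then the compactness of discs and unique continuation show that it converges in the manifold $\GF_\infty P$. If $T_j<\infty$, then Lemma \ref{break} and unique continuation show that its two outer pieces converge. They also show that its middle piece has $X$ norm less than $\delta$ for large $j$, and that the parameters of the middle pieces converge. By the uniqueness in Lemma \ref{neck}, the sequence eventually lies in the image of the product, and it converges there.

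So we have a chart. In it, the end map is $u'(S)$, which is lc-smooth.
\end{proof}

Theorem \ref{long} shows that $\Phi^+$ is surjective, and the same holds for $\Phi^-$ by reflection. Together with Lemma \ref{inj}, this proves parts 2 and 3 of Theorem \ref{main}.\qed

\section{The Existence of a Critical Point}\label{Appl}

Assume $\hbar=\infty$ and $I=\Ar$. With $\rho=1$ and $G=-\nabla H$, equation \eqref{flow} is the upward gradient flow of $\CSD_H$. Along a solution, $\CSD_H$ increases by $\int|\partial_su|^2$.

\begin{proof}[Proof of Theorem \ref{crit}]
Write $c=c(\alpha,H)$. Axiom 1 gives $c>-\infty$. By the nondegeneracy in Theorem \ref{main}, there is a negative cycle $\tau$ with $\alpha\cdot\tau\ne0$. Every representative of $\alpha$ meets $\tau$, and $\CSD_H$ is bounded above on $\tau$. So $c<\infty$.

Choose $\sigma_j\in\alpha$ with $\inf\CSD_H\circ\sigma_j\ge c-1/j$. By Theorem \ref{shrink}, $\GF_1\sigma_j$ also represents $\alpha$. It therefore contains a point where $\CSD_H\le c+1/j$. This gives solutions $u_j$ on $[0,1]$ along which $\CSD_H$ stays within $1/j$ of $c$. In particular $\int|\partial_su_j|^2\le2/j$.

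By \eqref{energy} the energies are bounded. By Lemma \ref{compact}, a subsequence converges in the interior. The limit is a solution independent of $s$, that is, a periodic orbit $\gamma$. Let $\gamma_j\in\Be$ be the lift of $\gamma$ near $u_j(1/2)$. These are critical points, and $\CSD_H(\gamma_j)\to c$. Their critical values differ by elements of $\omega(\Gamma)$. If this group is discrete, they are eventually equal to $c$.
\end{proof}

\section{Appendix: Linear Floer Spaces}

We prove Theorem \ref{linear}. In \cite{Lip}, a Floer space is a polarized Hilbert manifold with a continuous function $\CSD$ and a coarser weak topology. With our signs, a chain is a positive lc-smooth map $\sigma$ with the following properties.
\begin{enumerate}
\item The function $\CSD\circ\sigma$ is bounded below, and sequences in the image with bounded action have weakly convergent subsequences.
\item If $\sigma(p_j)\to y$ weakly, then $\liminf\CSD(\sigma(p_j))\ge\CSD(y)$.
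\item If moreover $\CSD(\sigma(p_j))\to\CSD(y)$, then $p_j$ has a convergent subsequence.
\end{enumerate}
On the fibre product of two chains of opposite type, $\CSD$ is bounded and is continuous along weakly convergent sequences. So the fibre product is compact, as in \cite[Lemma 1]{Lip}. Lemma \ref{virtual} now gives the first assertion of the theorem.

Next let $\Be=X\times\Hi^+\times\Hi^-$, with $T^+=\Hi^+$. Let $\sigma=(\sigma^0,\sigma^+,\sigma^-)$ be a cycle. Suppose $\sigma(p_j)\to y$ weakly, and pass to a subsequence along which $d^\pm=\lim|\sigma^\pm(p_j)-y^\pm|^2$ exist. Then $\CSD(\sigma(p_j))-\CSD(y)\to d^+-d^-$. So conditions 2 and 3 say that $d^+\ge d^-$, and that equality forces a subsequence of $p_j$ to converge.

Consider the homotopy $(\sigma^0,\sigma^+,t\sigma^-)$ for $t\in[0,1]$. Its action is at least $\CSD\circ\sigma$ minus a constant, so condition 1 holds. The difference $d^+-d^-$ is replaced by $d^+-t^2d^-$. This is nonnegative, and it vanishes only if $d^+=d^-$. The homotopy is therefore a chain, and we may assume $\sigma^-=0$.

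By condition 3, $\sigma^+:P\to\Hi^+$ is now a proper Fredholm map. Let $w$ be a regular value. Then $N=(\sigma^+)^{-1}(w)$ is a closed manifold. Consider
$$\{(t,p,y)\in[0,1]\times P\times\Hi^+:\ \sigma^+(p)=(1-t)w+ty\},$$
mapped to $\Be$ by $(\sigma^0(p),y,0)$. This is a smooth manifold with boundary $P\sqcup(N\times\Hi^+)$, and the map is positive. Conditions 1 and 2 hold because the action is $|y|^2$ plus a bounded, weakly sequentially continuous term. If the action does not drop in a weak limit, then $y_j$ converges strongly, and condition 3 follows from the properness of $\sigma^+$.

Hence $N\mapsto N\times\Hi^+$ maps $\Un_*(X)$ onto the Floer bordism group. Its pairing with $N'\times\Hi^-$ is $N\cap N'$. The map is therefore injective, by the determinant argument of Lemma \ref{inj}. The opposite group is treated in the same way.\qed

\medskip\noindent\textbf{Remark.} In \cite{Lip}, $H$ equals $(1+\ep)|x|^2$ outside a compact subset of $\C^n$. The quadratic part of the action has eigenvalue $\nu/2-1-\ep$ on the mode $\nu$. If $2\ep\notin\Z$, the theorem applies with $X$ a point. The space $\Hi^+$ has codimension $2n\lfloor2+2\ep\rfloor$ in the span of the positive modes. With the index measured against those modes, $\Bord_k\cong\Un_{k+2n\lfloor2+2\ep\rfloor}$.

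For the standard torus, the contractible $L^2_{1/2}$ loops form $T^{2n}\times\Hi^+\times\Hi^-$, and the term $\int H$ is bounded and weakly sequentially continuous for every $H$. We obtain $\Un_*(T^{2n})$, in agreement with Theorem \ref{main}.

\end{document}
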